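\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Cc}{\mathrm{C_c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
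\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Counting integral matrices without Ratner's theorem]
{Counting integral matrices with a given characteristic polynomial
without Ratner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskin, Mozes and Shah found the asymptotic number of integral matrices
of bounded norm with a prescribed irreducible characteristic
polynomial. We give a short self-contained proof of their theorem. It
does not use Ratner's theorem, linearization, or the non-divergence of
unipotent flows. Its dynamical inputs are Birkhoff's ergodic theorem
and mixing.

The value of the leading constant is obtained as well.
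\end{abstract}

\maketitle

\section{Introduction}

Fix a monic irreducible polynomial $P\in\Z[x]$ of degree $n\geq2$, and
put $m=n(n-1)/2$. We write $V_P$ for the set of real $n\times n$
matrices with characteristic polynomial $P$, and $V_P(\Z)$ for the
integral ones among them. Let $B_T=\{X\in\M_n(\R):\|X\|<T\}$, where
$\|X\|^2=\sum x_{ij}^2$. The subject of this article is the following
theorem.

\begin{theo}[Eskin, Mozes and Shah \cite{EMS}] \label{thm:main}
As $T\to\infty$, the ratio $\#(V_P(\Z)\cap B_T)/T^m$ converges to a
positive constant $C_P$.
\end{theo}

To describe the constant, let $\alpha$ be a root of $P$, and suppose
that $K=\Q(\alpha)$ has $r_1$ real and $r_2$ complex places. For an
order $\fO$ of $K$, let $R_\fO$ be its regulator, $w_\fO$ the number of
its roots of unity, and $h_\fO$ the number of $K^\times$-classes of
lattices $\fM\subset K$ with $\{y\in K:y\fM\subset\fM\}=\fO$.

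\begin{theo}[Shah \cite{Shah}] \label{thm:constant}
Let $D_P$ be the discriminant of $P$ and $\beta_m$ the volume of the
unit ball of $\R^m$. Then
\[
C_P=\frac{\beta_m}{\prod_{s=2}^n\pi^{-s/2}\Gamma(s/2)\zeta(s)}
\sum_{\fO\supset\Z[\alpha]}
\frac{2^{r_1}(2\pi)^{r_2}h_\fO R_\fO}{w_\fO\sqrt{|D_P|}}.
\]
\end{theo}

\begin{rem}
In \cite[Theorem 5.1]{Shah} the discriminant is described as that of
$K$, but the Jacobian computed there involves $D_P$. The two agree when
$\Z[\alpha]$ is the maximal order. See \cite{CD} for an expression of
$C_P$ through the zeta function of $\Z[\alpha]$.
\end{rem}

To our knowledge, all earlier proofs of Theorem~\ref{thm:main} for
general $n$ rest on Ratner's classification of measures invariant under
unipotent groups \cite{Ratner}. In \cite{EMS} it is combined with a
non-divergence theorem \cite{EMS2} and the linearization method of
\cite{DM}. The proof in \cite{Shah} quotes instead the equidistribution
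of polynomial trajectories \cite{Shah94}, which is derived from the same
three ingredients. The closest earlier work is that of Luo, Song and
Zeng \cite{LSZ}, who treat arbitrary polynomials over number fields.
They let $X/T$ tend to a regular nilpotent matrix, and exclude proper
homogeneous limit measures by bounding the mass of the lattices that
have a vector near a kernel of the limit. Regular nilpotent elements
are also central to Sarkar's effective theorem for $n=3$ \cite{Sarkar}.

We too pass to the regular nilpotent limit. Our purpose is to show that
the general theory can then be dropped, because the one rigidity
statement needed has a short direct proof. Let
$\cL=\SL_n(\R)/\SL_n(\Z)$ be the space of unimodular lattices and $\mu$
its invariant probability measure. Let $J$ be the upper triangular
nilpotent Jordan block of size $n$, and put
\[
Z=\exp(\R J+\dots+\R J^{n-1}),\qquad
a_R=\diag(R^{(n-1)/2},R^{(n-3)/2},\dots,R^{(1-n)/2}).
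\]

\begin{theo} \label{thm:rigid}
Let $\lambda$ be a $Z$-invariant probability measure on $\cL$. If the
family $\{a_R^{-1}\lambda:R\geq1\}$ is tight, then $\lambda=\mu$.
\end{theo}

The proof, in Section~\ref{sec:rigid}, borrows the shearing of nearby
orbits from Ratner, and the comparison of expanding with contracting
directions from Margulis and Tomanov \cite{MT}. Two features of our
situation make it short. First, tightness turns that comparison into a
count of boxes, so there is no need to produce invariance under a
diagonal element or to introduce entropy. Second, the Lie algebra of $Z$
contains a highest weight vector of every irreducible constituent of
$\mathfrak{sl}_n$ under the principal $\mathfrak{sl}_2$. This leaves no
intermediate case to analyse (Lemma~\ref{lem:graded}).

Section~\ref{sec:reduction} converts the count into an average over
torus orbits, by the method of \cite{DRS,EM}. Section~\ref{sec:schur}
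shows that in this average $X/T$ is almost always close to a regular
nilpotent matrix. In Section~\ref{sec:equi} we verify the hypotheses of
Theorem~\ref{thm:rigid} and deduce Theorem~\ref{thm:main}. The constant
is evaluated in Section~\ref{sec:constant}.

\section{Reduction to an average over torus orbits}
\label{sec:reduction}

\begin{notation} \label{not}
Let $G=\{g\in\GL_n(\R):|\det g|=1\}$, so that $\cL=G/\GL_n(\Z)$.
Identify $A=\R[x]/(P)=K\otimes\R$ with $\R^n$ by the basis
$1,\alpha,\dots,\alpha^{n-1}$. We regard $y\in A$ also as the matrix of
multiplication by $y$. Then $\alpha$ becomes the companion matrix $X_0$
of $P$, whose centralizer is $A$. Under conjugation $V_P=G/H$, where
$H=A\cap G$.

Normalize the Haar measures $dg$ and $dh$ as follows. At $t^{1/n}g$
(with $t>0$, $g\in G$), Lebesgue measure on $\M_n(\R)$ is
$t^{n-1}dt\,dg$. At $y=t^{1/n}h$, Lebesgue measure on $A$ is
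$dy=dt\,dh$. Let $\eta$ be the quotient measure on $V_P$, and $v_n$ the
volume of $G/\GL_n(\Z)$.
\end{notation}

The first lemma is a form of the correspondence of Latimer and MacDuffee
\cite{LM}.

\begin{lema} \label{lem:orbits}
The set $\{\Lambda\in\cL:X_0\Lambda\subset\Lambda\}$ is a finite union
of compact orbits $H\Lambda_i\cong H/\fO_i^\times$, in which each order
$\fO\supset\Z[\alpha]$ occurs $h_\fO$ times. Every nonzero vector of
such a lattice is invertible in $A$.
\end{lema}

\begin{proof}
If $X_0\Lambda\subset\Lambda$, then $\Q\Lambda$ is a one-dimensional
$K$-vector space which spans $A$. Hence $\Lambda=y\fM$, where
$y\in A^\times$ and $\fM\subset K$ is a lattice whose order $\fO$
contains $\alpha$. Every such $\fM$ occurs, and the orbit $H\Lambda$
determines and is determined by the class of $\fM$. The stabilizer of
$\Lambda$ in $H$ is $\fO^\times$. Only finitely many orders contain
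$\Z[\alpha]$, each $h_\fO$ is finite, and $H/\fO^\times$ is compact by
Dirichlet's unit theorem \cite[Ch.~2]{BS}.
\end{proof}

Give each of these orbits the measure induced by $dh$. Let $\kappa>0$ be
the total mass, and $\nu$ the resulting measure divided by $\kappa$. For
$X=gX_0g^{-1}$ put $\nu_X=g\nu$. This probability measure depends only
on $X$, and it is invariant under the centralizer of $X$ in $G$. Define
\[
F_T(\Lambda)=\#\{X\in V_P\cap B_T:X\Lambda\subset\Lambda\},
\]
so that $F_T(\Z^n)=\#(V_P(\Z)\cap B_T)$.

The pairs $(\Lambda,X)\in\cL\times V_P$ with $X\Lambda\subset\Lambda$
form the disjoint union of the orbits
$G\cdot(\Lambda_i,X_0)\cong G/\fO_i^\times$. Integrate
$f(\Lambda)1_{B_T}(X)$ over this union, once by projecting to $\cL$ and
once by projecting to $V_P$. This gives
\begin{equation} \label{eq:unfold}
v_n\int_\cL fF_T\,d\mu=\kappa\int_{V_P\cap B_T}\nu_X(f)\,d\eta(X),
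\qquad f\in\Cc(\cL).
\end{equation}

\begin{prop} \label{prop:weak}
If $T^{-m}\int fF_T\,d\mu\to C\mu(f)$ for all $f\in\Cc(\cL)$, then
$T^{-m}F_T(\Z^n)\to C$.
\end{prop}

\begin{proof}
Let $\theta>1$. For $g$ near $e$, conjugation by $g$ changes norms by a
factor between $\theta^{-1}$ and $\theta$, so
$F_{T/\theta}(g\Z^n)\leq F_T(\Z^n)\leq F_{\theta T}(g\Z^n)$. Integrate
against a function $f\geq0$ with $\mu(f)=1$ supported on such lattices
$g\Z^n$. Then let $T\to\infty$ and $\theta\to1$.
\end{proof}

\section{Integration on $V_P$} \label{sec:schur}

We express $\eta$ through the real Schur form of a matrix; compare
\cite[Sect.~3]{Shah}. Let $\fn\cong\R^m$ be the space of strictly upper
triangular matrices, and $dk$ the Haar probability measure on $\Or(n)$.
Let $a_j\pm ib_j$ (with $b_j>0$, $j\leq r_2$) be the non-real roots of
$P$, and put
\[
\fn_P=\{S\in\fn:|S_{2j-1,2j}|\geq2b_j\text{ for }j\leq r_2\}.
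\]

\begin{prop} \label{prop:schur}
There are a constant $c_\eta>0$ and a map $S\mapsto X(S)$ from $\fn_P$
to $V_P$, with $X(S)-S$ bounded, such that for all integrable $\phi$,
\[
\int_{V_P}\phi\,d\eta
=c_\eta\int_{\Or(n)}\int_{\fn_P}\phi(kX(S)k^{-1})\,dS\,dk.
\]
\end{prop}

\begin{proof}
Use $r_2$ blocks of size $2$ followed by $r_1$ blocks of size $1$. Let
$M\subset G$ be the block diagonal group, and $U$ the block upper
unipotent group, with Lie algebra $\fu$. Let $\mathcal D$ be the set of
block diagonal matrices whose blocks have the eigenvalues $a_j\pm ib_j$
and the real roots of $P$, in a fixed order. It is a single $M$-orbit,
and the stabilizers in $G$ of its points lie in $M$. By the Iwasawa
decomposition, Haar measure on $G$ is the image of the product measure
under $\Or(n)\times U\times M\to G$. So $\eta$ is the image of
$dk\,du\,dD$ under $(k,u,D)\mapsto kuDu^{-1}k^{-1}$, where $dD$ is an
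$M$-invariant measure on $\mathcal D$.

For $i<j$, the $(i,j)$ block of $uDu^{-1}$ is $u_{ij}D_j-D_iu_{ij}$ plus
a function of the blocks of $u$ nearer to the diagonal. Hence
$u\mapsto uDu^{-1}-D$ is a bijection $U\to\fu$. Its Jacobian is the
product of the differences of eigenvalues from different blocks, which
does not depend on $D$. Up to a constant, we may therefore replace
$uDu^{-1}$ by $D+Y$, with Lebesgue measure on $Y\in\fu$.

The $j$-th block of $D$, for $j\leq r_2$, runs over the hyperboloid
\[
\begin{pmatrix}a_j+p&q+s/2\\ q-s/2&a_j-p\end{pmatrix},
\qquad p^2+q^2=s^2/4-b_j^2 .
\]
The invariant measure $dp\,dq/|s|$ is a constant multiple of
$ds\,d\vartheta$, where $\vartheta$ is the polar angle of $(p,q)$.
Conjugation by rotations changes only $\vartheta$, and can be absorbed
into $k$ and $Y$. So we may take $p=0$ and
$q=\sgn(s)(s^2/4-b_j^2)^{1/2}$. The block then differs from
$\bigl(\begin{smallmatrix}0&s\\0&0\end{smallmatrix}\bigr)$ by a bounded
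matrix. The numbers $s$ and the entries of $Y$ together make up $S$.
\end{proof}

\section{Equidistribution of torus orbits} \label{sec:equi}

The following lemma is a special case of \cite{EMS2}. We prove it by
Hecke's unfolding, which is used in a similar way in \cite{ELMV,LSZ}.

\begin{lema} \label{lem:tight}
The family $\{\nu_X:X\in V_P\}$ is tight.
\end{lema}

\begin{proof}
Let $H\Lambda\cong H/\fO^\times$ be one of the orbits in
Lemma~\ref{lem:orbits}. Write each nonzero $v\in\Lambda$ as
$t_v^{1/n}h_v$, with $t_v>0$ and $h_v\in H$. Choose a set $\Sigma$ of
representatives of $\Lambda\smallsetminus0$ modulo $\fO^\times$ for
which the $h_v$ stay in a compact set. Then $\|v\|=O(t_v^{1/n})$ on
$\Sigma$. As $0\notin\Sigma$, there is a constant $c$ with
$\#\{v\in\Sigma:t_v<t\}\leq ct$ for \emph{all} $t>0$.

Let $\mathcal E\subset A$ be an open ellipsoid centred at $0$, and put
$\tau(h)=\sup\{t:t^{1/n}h\in\mathcal E\}$. Then
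\begin{align*}
\int_{H/\fO^\times}\#(h\Lambda\cap\mathcal E\smallsetminus0)\,dh
&=\sum_{v\in\Sigma}\int_H1_{\mathcal E}(t_v^{1/n}h)\,dh\\
&=\int_H\#\{v\in\Sigma:t_v<\tau(h)\}\,dh
\leq c\int_H\tau\,dh=c\vol(\mathcal E).
\end{align*}
Take for $\mathcal E$ the image under $g^{-1}$ of the ball of radius
$\epsilon$. It follows that the lattices with a nonzero vector shorter
than $\epsilon$ have $g\nu$-measure $O(\epsilon^n)$, uniformly in
$g\in G$. By Mahler's criterion the remaining lattices form a compact
set.
\end{proof}

\begin{prop} \label{prop:equi}
Let $X_i\in V_P$ and $T_i\to\infty$, and suppose that $X_i/T_i$
converges to a conjugate of $J$. Then $\nu_{X_i}\to\mu$.
\end{prop}

\begin{proof}
After conjugating by a fixed element of $G$, we may assume that
$X_i/T_i\to J$. Let $\lambda$ be a limit point of the $\nu_{X_i}$. The
family in Lemma~\ref{lem:tight} is stable under $G$, so $\lambda$ is a
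probability measure and $\{g\lambda:g\in G\}$ is tight.

Let $p$ be a real polynomial with $p(0)=0$. The matrix
$\exp\bigl(p(X_i/T_i)-\frac1n\tr p(X_i/T_i)\bigr)\in G$ commutes with
$X_i$, so it preserves $\nu_{X_i}$. It converges to $\exp p(J)$. Thus
$\lambda$ is $Z$-invariant, and $\lambda=\mu$ by
Theorem~\ref{thm:rigid}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Let $f\in\Cc(\cL)$. Replacing $S$ by $TS$ in
Proposition~\ref{prop:schur}, we get
\[
T^{-m}\int_{V_P\cap B_T}\nu_X(f)\,d\eta(X)
=c_\eta\iint_{TS\in\fn_P,\ \|X(TS)\|<T}\nu_{kX(TS)k^{-1}}(f)\,dS\,dk.
\]
The integrand is bounded, and the domain of integration stays bounded as
$T\to\infty$. For almost every $S$ we have $\|S\|\neq1$ and all
$S_{j,j+1}\neq0$. For such an $S$ and large $T$, the two conditions
under the integral sign hold if and only if $\|S\|<1$. Moreover
$kX(TS)k^{-1}/T$ tends to $kSk^{-1}$, which is conjugate to $J$. By
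Proposition~\ref{prop:equi} and dominated convergence, the limit is
$c_\eta\beta_m\,\mu(f)$. Now \eqref{eq:unfold} and
Proposition~\ref{prop:weak} give the theorem, with
\begin{equation} \label{eq:CP}
C_P=c_\eta\,\beta_m\,\kappa/v_n>0.
\end{equation}
\qed

\begin{rem}
Keeping a single orbit $H\Lambda_i$ throughout, one counts a single
$\GL_n(\Z)$-conjugacy class in $V_P(\Z)$. The same proof also applies to
any other norm on $\M_n(\R)$; only the factor $\beta_m$ changes.
\end{rem}

\section{Measures invariant under $Z$} \label{sec:rigid}

This section proves Theorem~\ref{thm:rigid}. By Fatou's lemma, almost
every $Z$-ergodic component $\lambda'$ of $\lambda$ satisfies
$\limsup_{R\to\infty}\lambda'(a_R\cC)>0$ for some compact $\cC$. So it
suffices to prove that $\lambda=\mu$ when $\lambda$ is $Z$-ergodic and
there are a compact set $\cC\subset\cL$ and $\theta>0$ with
\begin{equation} \label{eq:recur}
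\lambda(a_R\cC)\geq\theta\quad\text{for an unbounded set of }R\geq1.
\end{equation}

\begin{notation}
In $\SL_n(\R)$, let $N$ and $N^-$ be the upper and lower unipotent
groups, and $B^-$ the lower triangular group. Grade
$\fg=\mathfrak{sl}_n(\R)$ by letting $\fg_k$ consist of the matrices
supported on the diagonal $j-i=k$. For any matrix $g$ put
\[
g^{[R]}=a_R^{-1}ga_R=(R^{i-j}g_{ij}).
\]
The \emph{leading term} of a nonzero element of $\fg$ is its nonzero
component of lowest degree. The leading terms of the elements of a
subalgebra $\fs$ span a graded subalgebra $\gr\fs$ of the same
dimension.
\end{notation}

Let $W\supset Z$ be the identity component of the stabilizer of
$\lambda$ in $N$. We shall show that $W=N$, and then conclude by mixing.

\subsection{Graded subalgebras.}
For a graded subalgebra $\fl=\bigoplus\fl_k$ put
$\chi^\pm(\fl)=\sum_{k>0}k\dim\fl_{\pm k}$.

\begin{lema} \label{lem:graded}
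If $\fl$ contains $J,\dots,J^{n-1}$ and $\chi^-(\fl)\geq\chi^+(\fl)$,
then $\fl=\fg$.
\end{lema}

\begin{proof}
The matrix $J$ is the raising operator of an $\mathfrak{sl}_2$-triple
for which $\fg_k$ is the space of weight $2k$. So
$(\ad J)^{2k}:\fg_{-k}\to\fg_k$ is bijective, and it embeds $\fl_{-k}$
in $\fl_k$. By the hypothesis all these embeddings are onto. Hence
$J^k=(\ad J)^{2k}y_k$ with $y_k\in\fl$, for $1\leq k<n$. The chains
$y_k,(\ad J)y_k,\dots,(\ad J)^{2k}y_k$ end in independent elements of
$\ker\ad J$. They therefore consist of $\sum_k(2k+1)=n^2-1$ independent
elements of $\fl$.
\end{proof}

\begin{rem}
If one grants Ratner's theorem, the proof ends here. The measure
$\lambda$ is then the volume on a closed orbit $Sx$ with $S\supset Z$.
The Riemannian volume of $a_R^{-1}Sx$ is comparable to
$R^{\chi^-(\gr\fs)-\chi^+(\gr\fs)}$, and it is bounded below whenever
this orbit meets $\cC$. So $\fs=\fg$. The argument below imitates this,
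with covering numbers in place of volume.
\end{rem}

\subsection{Coordinates adapted to $W$.}
Choose a basis $Y_1,\dots,Y_d$ of the Lie algebra $\fw$ of $W$ that
begins with $J,\dots,J^{n-1}$ and has independent leading terms. Add
homogeneous elements $Y_{d+1},\dots,Y_m$ so that the leading terms of
all the $Y_j$ form a basis of $\fn$. Let $k_j\geq1$ be the degree of the
leading term of $Y_j$. Then $Y_j(R)=R^{k_j}Y_j^{[R]}$ is a polynomial in
$1/R$, and $Y_j(\infty)$ is that leading term. For $1\leq R\leq\infty$
put
\[
w_R(\xi)=e^{\xi_1Y_1(R)}\cdots e^{\xi_dY_d(R)},\qquad
\sigma(z)=e^{z_{d+1}Y_{d+1}}\cdots e^{z_mY_m},\qquad w=w_1.
\]
We write $R\cdot\xi$ and $R\cdot z$ for the result of multiplying the
$j$-th coordinate by $R^{k_j}$. Thus $w(R\cdot\xi)^{[R]}=w_R(\xi)$ and
$\sigma(R\cdot z)^{[R]}=\sigma(z)$.

The $k$-th diagonal of $\sigma(z)w_R(\xi)$ is an invertible linear
function of the coordinates of degree $k$, plus a polynomial in $1/R$
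and the coordinates of lower degree. Hence
$(z,\xi)\mapsto\sigma(z)w_R(\xi)$ is a bijection $\R^m\to N$ with
polynomial inverse. Let $\Delta(g)$ be the product of the leading
principal minors of $g$. By Gaussian elimination, each $g\in\SL_n(\R)$
with $\Delta(g)\neq0$ is uniquely
\begin{equation} \label{eq:cell}
g=b\,\sigma(z)\,w_R(\xi),\qquad b\in B^-,
\end{equation}
and $b,z,\xi$ are polynomials in $g$, $1/\Delta(g)$ and $1/R$.

Put $W_\infty=\exp(\gr\fw)$. If $z\neq0$, the leading term of
$\log\sigma(z)$ is not in $\gr\fw$, so $\sigma(z)$ lies in neither $W$
nor $W_\infty$. In particular $W_\infty=w_\infty(\R^d)$.

Let $\cM$ be the Zariski closure of $B^-W_\infty$ in $\SL_n(\R)$, and
define
\[
L=\{g:\cM g\subset\cM\},\qquad L^-=L\cap N^-.
\]
A descending chain of algebraic sets stabilizes, so $\cM g=\cM$ for
$g\in L$, and $L$ is a closed subgroup. It contains $W_\infty$ and all
the $a_R$, so its Lie algebra $\fl$ is graded. Where $\Delta\neq0$, the
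set $\cM$ is given by $z=0$ in \eqref{eq:cell} with $R=\infty$. Since
$L\subset\cM$, we get $L\cap N=W_\infty$. Hence
\begin{equation} \label{eq:chi}
\fl\cap\fn=\gr\fw,\qquad\chi^+(\fl)=k_1+\dots+k_d.
\end{equation}
Let $I=[0,1]^d$. As $I$ is Zariski dense in $\R^d$ and $B^-\cM=\cM$,
\begin{equation} \label{eq:criterion}
w_\infty(I)\,g\subset\cM\quad\Longrightarrow\quad g\in L.
\end{equation}

\subsection{Shearing.}
We use the following form of Birkhoff's theorem \cite{Dunford,Zygmund}.
Let $u^1,\dots,u^d$ be measure preserving flows on a probability space,
not necessarily commuting, and let $E_j$ be the conditional expectation
onto the $u^j$-invariant functions. For bounded $f$, the average of
$f(u^1_{t_1}\cdots u^d_{t_d}x)$ over $\prod[0,T_j]$ converges almost
everywhere to $E_d\cdots E_1f$ as $\min T_j\to\infty$. (This follows by
induction on $d$, applying Birkhoff's theorem to the supremum of the
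error in the previous step over $\min T_j\geq T$.)

Take $u^j_t=e^{tY_j}$. The first $n-1$ of these flows commute and
generate $Z$, so the limit is $\lambda(f)$. Approximate by combinations
of functions $1_{\prod[0,s_j]}(\xi)f(y)$. We find that for each
$F\in\Cc(I\times\cL)$ and almost every $x$,
\begin{equation} \label{eq:generic}
\lim_{R\to\infty}\int_IF(\xi,w(R\cdot\xi)x)\,d\xi
=\int_I\int_\cL F(\xi,y)\,d\lambda(y)\,d\xi.
\end{equation}
Apply Egorov's theorem to a countable dense set of functions $F$. This
gives a compact set $\Omega\subset\cL$ with $\lambda(\Omega)>1-\theta/2$
on which, for every $F$, the convergence is uniform.

\begin{lema} \label{lem:shear}
Suppose that $x_i$ and $g_ix_i$ lie in $\Omega$, that $g_i\to e$ and
$R_i\to\infty$, and that $g_i^{[R_i]}\to\bar g$. Then $\bar g\in L^-$.
\end{lema}

\begin{proof}
Clearly $\bar g\in N^-$. Suppose that $\bar g\notin L$. We show that the
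$W$-orbits of $x_i$ and $g_ix_i$ then drift apart inside $N$, in a
direction which preserves $\lambda$ but lies outside $W$.

Choose $\epsilon_0>0$ so small that, for large $i$ and
$1\leq R\leq\epsilon_0R_i$, the matrix $g_i^{[R]}$ is close enough to
$e$ to make $\Delta(w_R(\xi)g_i^{[R]})\geq1/2$ for all $\xi\in I$. By
\eqref{eq:cell} we can write
\begin{align}
w_R(\xi)\,g_i^{[R]}&=b\,\sigma(z)\,w_R(\xi'),
\quad\text{that is,} \label{eq:scaled}\\
w(R\cdot\xi)\,g_i&=(a_Rba_R^{-1})\,\sigma(R\cdot z)\,w(R\cdot\xi').
\label{eq:unscaled}
\end{align}
Let $\delta_i(R)=\max_{\xi\in I}|R\cdot z|$, a continuous function of
$R$. Since $g_i\to e$, it tends to $0$ uniformly on bounded intervals.
On the other hand, fix $\epsilon\leq\epsilon_0$ and take
$R=\epsilon R_i$. The left side of \eqref{eq:scaled} tends to
$w_\infty(\xi)\bar g^{[\epsilon]}$, and $\bar g^{[\epsilon]}\notin L$.
By \eqref{eq:criterion}, $z$ has a nonzero limit for some $\xi\in I$.
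Hence $\delta_i(\epsilon R_i)\to\infty$.

From now on let $R=R_i'$ be the least solution of $\delta_i(R)=1$. We
have just seen that $R_i'\to\infty$ and $R_i'/R_i\to0$, so
$g_i^{[R]}\to e$. In \eqref{eq:scaled}, $b$ and $\xi'$ are smooth
functions of $(\xi,1/R,g_i^{[R]})$, and they equal $e$ and $\xi$ when
the last argument is $e$. So $\xi\mapsto\xi'$ tends to the identity in
$C^1(I)$, and $b\to e$ uniformly. Since $b$ is lower triangular,
$a_Rba_R^{-1}\to e$ as well.

Next compare \eqref{eq:unscaled} with the case $R=1$ of
\eqref{eq:cell}. It shows that $R\cdot z$ is a polynomial in $\xi$ of
bounded degree, divided by a fixed power of
$\Delta(w(R\cdot\xi)g_i)=\Delta(w_R(\xi)g_i^{[R]})$. This denominator
tends to $1$ uniformly. So along a subsequence $R\cdot z$ converges
uniformly on $I$ to a polynomial map $p(\xi)$ with $\max_I|p|=1$. Also
$p(0)=0$, because $g_i\to e$.

Let $F\in\Cc((0,1)^d\times\cL)$. By \eqref{eq:unscaled}, the uniform
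continuity of $F$, and the change of variable $\xi\mapsto\xi'$,
\[
\int_IF\bigl(\xi,w(R\cdot\xi)g_ix_i\bigr)\,d\xi
=\int_IF\bigl(\xi,\sigma(p(\xi))\,w(R\cdot\xi)x_i\bigr)\,d\xi+o(1).
\]
Both $g_ix_i$ and $x_i$ are in $\Omega$, so \eqref{eq:generic} applies to
both sides. It yields
\[
\iint F(\xi,y)\,d\lambda(y)\,d\xi
=\iint F(\xi,\sigma(p(\xi))y)\,d\lambda(y)\,d\xi .
\]
As $F$ is arbitrary, $\sigma(p(\xi))$ preserves $\lambda$ for every
$\xi\in I$. These elements form a connected subset of $N$ containing
$e$, so they lie in $W$. This forces $p=0$, a contradiction.
\end{proof}

\subsection{Counting boxes.}
Write $\chi^\pm=\chi^\pm(\fl)$. Put
$\rho(g)=\max_{i>j}|g_{ij}|^{1/(i-j)}$, so that
$\rho(g^{[R]})=R\rho(g)$. Call a Borel set $E\subset\SL_n(\R)$
\emph{$r$-thin} if $\rho\leq r$ on $EE^{-1}$. This property is preserved
by right translation.

\begin{lema} \label{lem:cover}
For every sufficiently small neighbourhood $\cU$ of $e$, the set
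$\Omega$ can be covered, as $r\to0$, by $O(r^{-\chi^--1/2})$ sets $Ex$
with $x\in\cL$ and $E\subset\cU$ $r$-thin.
\end{lema}

\begin{proof}
The group $L^-$ is stable under the dilations $g\mapsto g^{[\epsilon]}$,
and these multiply its Haar measure by $\epsilon^{\chi^-}$. Pack right
translates of $\cV^{[\epsilon]}$, for a small fixed neighbourhood $\cV$
of $e$ in $L^-$. This shows that the compact set
$\{l\in L^-:\rho(l)\leq1\}$ is covered by at most $c\epsilon^{-\chi^-}$
bounded $(\epsilon/2)$-thin sets, with $c$ independent of $\epsilon<1$.
Fix $\epsilon<1$ with $c\leq\epsilon^{-1/2}$, and enlarge these sets to
$\epsilon$-thin open subsets $O_j$ of $\SL_n(\R)$.

If $r_0$ and $\cU$ are small enough, then
\[
g\in\cU\cU^{-1},\quad y,gy\in\Omega,\quad\rho(g)\leq r\leq r_0
\quad\Longrightarrow\quad g^{[1/r]}\in\textstyle\bigcup_jO_j.
\]
Indeed, the matrices $g^{[1/r]}$ are bounded and satisfy $\rho\leq1$, so
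a sequence of counterexamples would contradict Lemma~\ref{lem:shear}. We
may also assume that $\cU$ is $r_0$-thin.

Let $x\in\cL$ and $r\leq r_0$, and let $E$ be an $r$-thin subset of
$\{g\in\cU:gx\in\Omega\}$. For $g_0\in E$, the $O_j$ cover
$(Eg_0^{-1})^{[1/r]}$. So $E$ is a union of at most
$\epsilon^{-\chi^--1/2}$ sets that are $\epsilon r$-thin. Iterate this,
starting from the whole set $\{g\in\cU:gx\in\Omega\}$. Finitely many
sets $\cU x$ cover $\Omega$, and the lemma follows.
\end{proof}

\begin{lema} \label{lem:mass}
If $\cU$ and $\delta>0$ are sufficiently small, then
$\lambda(Ex\cap a_R\cC)=O(R^{-\chi^+})$, uniformly over $R\geq1$,
$x\in\cL$ and $(\delta/R)$-thin sets $E\subset\cU$.
\end{lema}

\begin{proof}
Let $\cV$ be a neighbourhood of $e$ on which $g\mapsto gy$ is injective
for every $y\in\cC$. Put
$W(R)=\exp\{\sum_{j\leq d}\xi_jY_j:|\xi_j|\leq\delta R^{k_j}\}$. By
\eqref{eq:chi}, its Haar measure in $W$ is a constant times
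$R^{\chi^+}$. If $\cU$ and $\delta$ are small, then $(EE^{-1})^{[R]}$
and $(W(R)W(R)^{-1})^{[R]}$ lie in $\cV$ for all $R\geq1$.

Let $\mathcal S=Ex\cap a_R\cC$. Suppose that $uy$ and $u'y$ lie in
$\mathcal S$, where $y\in\cL$ and $u,u'\in W(R)$. Then $u'y=guy$ for
some $g\in EE^{-1}$. The elements $(u'u^{-1})^{[R]}$ and $g^{[R]}$ of
$\cV$ agree at the point $a_R^{-1}uy\in\cC$. Hence
$u'u^{-1}=g\in\cU\cU^{-1}$. So $\{u\in W(R):uy\in\mathcal S\}$ has
bounded Haar measure. Integrating over $y$ against the $W$-invariant
measure $\lambda$ gives $R^{\chi^+}\lambda(\mathcal S)=O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}.}
For $R$ as in \eqref{eq:recur}, Lemmas~\ref{lem:cover} and
\ref{lem:mass} give
\[
\theta/2\leq\lambda(\Omega\cap a_R\cC)=O(R^{\chi^-+1/2-\chi^+}).
\]
Since $\chi^\pm$ are integers, $\chi^-\geq\chi^+$. By
Lemma~\ref{lem:graded}, $\fl=\fg$, and then $W=N$ by \eqref{eq:chi}.

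We finish with Margulis's thickening argument. Let $f\in\Cc(\cL)$ be
non-negative, and let $\epsilon>0$. Take probability measures on $B^-$
and $N$ with continuous, compactly supported densities. Choose the first
so close to $e$ that $|f(a_Rba_R^{-1}y)-f(y)|\leq\epsilon$ for all $b$
in its support, $R\geq1$ and $y\in\cL$. Let $\psi$ be the image of their
product under $(b,u)\mapsto bu$. Since $\lambda$ is $N$-invariant,
\[
\lambda(f)+\epsilon\geq
\int_{a_R\cC}\Bigl(\int f(a_Rg\,a_R^{-1}y)\,d\psi(g)\Bigr)d\lambda(y).
\]
By the Howe--Moore theorem \cite{HM},
$\int f(a_Rx)\phi(x)\,d\mu(x)\to\mu(f)\mu(\phi)$ for
$\phi\in L^2(\mu)$, and the convergence is uniform on compact sets of
$\phi$. The images of $\psi$ under $g\mapsto gx$, for $x\in\cC$, have
densities which form such a compact set. So the inner integral tends to
$\mu(f)$ uniformly for $y\in a_R\cC$. By \eqref{eq:recur},
$\lambda\geq\theta\mu$. As $\mu$ is $Z$-invariant and $\lambda$ is
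$Z$-ergodic, $\lambda=\mu$. \qed

\section{Computation of $C_P$} \label{sec:constant}

We evaluate the factors in \eqref{eq:CP}.

\subsection{The volumes $v_n$ and $\kappa$.}
By Minkowski's formula (see \cite{Siegel}), the cone
$\{tg:0<t\leq1,\ g\in\mathcal F\}$ over a fundamental domain
$\mathcal F$ for $\SL_n(\R)/\SL_n(\Z)$ has Lebesgue measure
$\zeta(2)\cdots\zeta(n)/n$. In our normalization this says that
\begin{equation} \label{eq:vn}
v_n=\zeta(2)\cdots\zeta(n).
\end{equation}

Similarly, $\vol(H/\fO^\times)$ is the $dy$-measure of
$\{y\in A:0<|\det y|\leq1\}/\fO^\times$. Under
$A\cong\R^{r_1}\times\C^{r_2}$, the measure $dy$ is
$2^{r_2}|D_P|^{-1/2}$ times the usual one. In logarithmic coordinates
the usual measure of this quotient is seen to be
$2^{r_1}\pi^{r_2}R_\fO/w_\fO$, as in the proof of the class number
formula \cite[Ch.~5, \S1]{BS}. By Lemma~\ref{lem:orbits},
\begin{equation} \label{eq:kappa}
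\kappa=\sum_{\fO\supset\Z[\alpha]}
\frac{2^{r_1}(2\pi)^{r_2}h_\fO R_\fO}{w_\fO\sqrt{|D_P|}}.
\end{equation}

\subsection{The constant $c_\eta$.}
The definition of $\eta$ and Proposition~\ref{prop:schur} make sense for
every real monic $P$ of degree $n$ with distinct roots. Note that $\eta$
is also the quotient of $d^\times g=|\det g|^{-n}\prod dg_{ij}$ on
$\GL_n(\R)$ by $d^\times y=dy/|\det y|$ on $A^\times$.

\begin{lema} \label{lem:ceta}
For all such $P$, we have
$c_\eta^{-1}=\prod_{s=2}^n\pi^{-s/2}\Gamma(s/2)$.
\end{lema}

\begin{proof}
We first show that $c_\eta$ does not depend on $P$. Let $Q$ be the
stabilizer of $e_1$ in $\GL_n(\R)$, with left Haar measure
$dq=|\det q|^{1-n}\prod_{j\geq2}dq_{ij}$. The map $(q,y)\mapsto qy$
identifies $Q\times A^\times$ with an open conull subset of $\GL_n(\R)$.
Its Jacobian at the identity is $1$, since the first column of the
matrix $y$ is the vector $y$. By invariance $d^\times g=dq\,d^\times y$,
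so $\eta$ is the image of $dq$ under $q\mapsto qX_0q^{-1}$.

Put $q_T=\diag(1,T,\dots,T^{n-1})$. The companion matrices
$X_T=T^{-1}q_TX_0q_T^{-1}$ converge to the transpose $J'$ of $J$, and
the substitution $q\mapsto qq_T$ multiplies $dq$ by $T^m$. Let
$\phi\geq0$ be continuous, with $\phi(J')>0$ and with compact support in
the set of matrices for which $e_1$ is a cyclic vector. Then
\[
T^{-m}\int\phi(X/T)\,d\eta(X)=\int_Q\phi(qX_Tq^{-1})\,dq
\longrightarrow\int_Q\phi(qJ'q^{-1})\,dq>0.
\]
Here $q$ stays in a compact set, because its columns are
$e_1,Ye_1,\dots,Y^{n-1}e_1$ with $Y=qX_Tq^{-1}$. By
Proposition~\ref{prop:schur}, the same limit equals
$c_\eta\iint_{\Or(n)\times\fn}\phi(kSk^{-1})\,dk\,dS$. So $c_\eta$ is
independent of $P$.

We may therefore assume that $P$ has real roots, and conjugate $A$ to
the algebra of matrices $\diag(z_1,\dots,z_n)$. By the Iwasawa
decomposition, $d^\times g$ is the image of
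$c\,dk\,du\prod dz_j/|z_j|$ under $g=ku\diag(z)$, where $u\in N$,
$z_j\in\R^\times$ and $c$ is a constant. We have
$\prod dz_j/|z_j|=|D_P|^{1/2}d^\times y$. The Jacobian in the proof of
Proposition~\ref{prop:schur} gives $dS=|D_P|^{1/2}du$. Hence
$c_\eta=c$. Finally, integrate $|\det g|^ne^{-\pi\|g\|^2}$ against
$d^\times g$:
\[
1=c\prod_{j=1}^n\int_{\R^\times}|z|^{n-j+1}e^{-\pi z^2}\frac{dz}{|z|}
=c\prod_{s=1}^n\pi^{-s/2}\Gamma(s/2).
\]
The factor with $s=1$ equals $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}.}
Substitute \eqref{eq:vn}, \eqref{eq:kappa} and Lemma~\ref{lem:ceta} into
\eqref{eq:CP}. \qed

\end{document}
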